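# Colouring Vineyards

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistent homology transform of a shape in $\mathbb R^d$ assigns a persistence diagram to every direction. To track features, one wants to split the transform into vines, each of which follows one point of the diagram continuously. Monodromy can make this impossible. It is an open problem to say which shapes have monodromy and to detect it algorithmically, and the known criteria concern shapes in the plane.

We show that splitting a transform into vines is as hard as colouring a graph, even an exponentially large one. This has two consequences in every positive homological degree.

- Deciding whether a simplicial complex has trivial monodromy is NEXP-complete. Under the usual genericity assumption on the diagrams it is PSPACE-complete. In fixed, sufficiently large dimension the two problems are NP-complete and polynomial, respectively.
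- Monodromy need not come from a singularity. It occurs for complexes whose diagrams never have a multiple point, and the shortest loop exhibiting it can be exponentially long.

## 1 Introduction

A continuous family of persistence diagrams is called a vineyard [6], and it is usually read by following individual points as the parameter moves. An important example is the persistent homology transform [18], whose parameter is the direction of a height function. It determines the shape [7, 9]. But a point followed around a loop of directions may come back as a different point, in which case the features cannot be labelled consistently.

Cerri, Ethier and Frosini [3] discovered this monodromy in multiparameter persistence. Hickok [11] and Giunti and Munch [10] developed frameworks that accommodate it, and Hull, Payne and Weighill [12] showed that vines exist over real trees. For the transform, Arya et al. [1] gave a planar example with monodromy, found conditions that exclude it for planar star-shaped sets, and left higher dimensions open. Chambers et al. [4] proved that, for distance functions on a generic plane curve, a small loop can have monodromy only if it surrounds a singularity of type $A_1^2/A_1^2$. They identify the question of when and why monodromy occurs as a fundamental open problem, and they propose developing algorithmic criteria for it.

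Our first aim is to determine how hard such a criterion must be. For a fixed degree $\ell$, let $\mathrm{Vines}_\ell$ be the problem of deciding whether the degree-$\ell$ transform of a simplicial complex $K\subset\mathbb R^d$ splits into vines. We call $K$ *regular* if the directions whose diagram has a multiple point form a set of codimension at least two. Precise definitions are in Section 2.

**Theorem 1.1 (The complexity of monodromy).** *For every fixed $\ell\ge1$, the complexity of $\mathrm{Vines}_\ell$ is as follows.*

| | regular complexes | all complexes |
|---|---|---|
| fixed $d\ge\max(7,2\ell+3)$ | in P | NP-complete |
| $d$ part of the input | PSPACE-complete | NEXP-complete |

*The upper bounds hold for all $\ell\ge0$ and $d\ge2$. The lower bounds hold with vertices in general position.*

Our second aim is to test whether monodromy can always be traced back to a singular direction. It cannot.

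**Theorem 1.2 (Monodromy without a source).** *Fix $\ell\ge1$. For each $n\ge2$ there is a complex of size polynomial in $n$ in $\mathbb R^d$, with $d=O(n)$, that has the following properties in degree $\ell$. No diagram has a multiple point, some loop of directions has monodromy, and every such loop has length at least $(2^n-1)/(40d)$.*

Since $\mathrm{NEXP}\ne\mathrm{NP}$ [17], an NEXP-complete problem lies in neither NP nor coNP. Theorem 1.1 therefore shows, with no complexity assumption, that neither the existence nor the absence of a splitting has a general characterization by short, efficiently checkable witnesses. In degree zero we prove only coNP-hardness (Proposition 4.3).

## 2 Preliminaries

### 2.1 Diagrams, vines and monodromy

Homology has coefficients in a fixed finite field. A complex $K\subset\mathbb R^d$ is a finite geometric simplicial complex with rational vertices, given by the list of all its simplices.

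For $\omega\ne0$, let $\mathrm{Dgm}(\omega)$ be the degree-$\ell$ diagram of the sublevel sets of $\langle\omega,\cdot\rangle$ on $K$. Each sublevel set deformation retracts onto the subcomplex $K[W]$ induced by the set $W$ of vertices it contains. The diagram depends continuously on $\omega$ [5]. Multiplying $\omega$ by a positive number rescales the diagram, so we may use unnormalized directions.

Diagram points lie in $\mathbb D=\{(b,e):b<e\le\infty\}\cup\{\Delta\}$, where the diagonal is collapsed to the point $\Delta$ and the metric is the one underlying the bottleneck distance. We read $(b,e)$ as $\Delta$ whenever $e\le b$.

**Definition 2.1 (Vine decomposition).** A *vine decomposition* is a finite family of continuous maps $S^{d-1}\to\mathbb D$, called *vines*, whose values other than $\Delta$ form the multiset $\mathrm{Dgm}(\omega)$ at every $\omega$. The problem $\mathrm{Vines}_\ell$ asks whether one exists.

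This is the notion of trivial geometric monodromy of [1], in any dimension and degree.

Let $\gamma:[0,1]\to S^{d-1}$ be a loop along which no diagram has a multiple point. It *has monodromy* if some continuous choice $z(\tau)\in\mathrm{Dgm}(\gamma(\tau))$ satisfies $z(1)\ne z(0)$. This rules out a vine decomposition over the image of $\gamma$. Indeed, the sets of times at which $z$ agrees with the different vines would be closed and disjoint and would cover $[0,1]$, so $z$ would follow a single vine.

### 2.2 Graphs, circuits and clauses

Our graphs are undirected and have no loops. A *succinct graph* has vertex set $\{0,1\}^n$, and its adjacency relation is given by a Boolean circuit. Deciding 3-colourability is NP-complete for explicitly listed graphs [8] and NEXP-complete for succinct graphs [15].

Deciding 2-colourability of succinct graphs is PSPACE-hard; see [13] for results of this kind. To prove it, take a deterministic polynomial-space machine with a unique accepting configuration, in which it halts. Give it a state bit that flips at every step and is $0$ in the initial and accepting configurations. Joining each configuration to its successor gives a bipartite graph. The component of the accepting configuration consists of the configurations that lead to it. An extra edge between the initial and accepting configurations therefore creates an odd cycle exactly when the machine accepts.

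We treat explicit and succinct graphs together. A *clause* is a function $\max(\alpha,\alpha')$, where the *literals* $\alpha,\alpha'$ are affine functions, possibly equal.

**Definition 2.2 (Clause description).** Let $B\ge1$. A *clause description* of a graph on $\{0,\dots,B\}^n$ is a list of clauses with integer coefficients in $(u,v,w)\in\mathbb R^n\times\mathbb R^n\times\mathbb R^m$, such that vertices $u,v$ are adjacent exactly when some $w\in\{0,\dots,B\}^m$ makes all the clauses nonnegative.

For an explicit graph take $n=1$ and $m=0$. For every non-adjacent ordered pair $(i,j)$, including $i=j$, use the clause $|(B+1)(u-i)+(v-j)|-1$.

For a succinct graph take $B=1$ and one coordinate of $w$ per gate. A NAND gate $z$ with inputs $z',z''$ gives the clauses $z+z'-1$, $z+z''-1$ and $2-z-z'-z''$. The output gate $z$ also gives the clause $z-1$.

## 3 Monodromy of a transform: a combinatorial viewpoint

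As in [7, 11], cut the sphere by the hyperplanes on which two vertices of $K$ have equal height. Add the coordinate hyperplanes, so that all faces of the arrangement are connected. We call faces of codimension zero *chambers* and faces of codimension one *walls*.

On a face $F$ the weak order of the vertex heights is constant. The diagram is therefore given by a fixed multiset $L(F)$ of *labels*. A label is a pair of vertex heights, regarded as functions on $F$, of which the second may be replaced by $\infty$. Different labels have different values at every point of $F$.

If $F'\subset\overline F$, continuity shows that $L(F')$ arises by restricting the labels of $F$ and discarding those that become $\Delta$. Regularity means that no chamber or wall has a repeated label.

**Lemma 3.1 (Vines are compatible labels).** *A map choosing a point of $\mathrm{Dgm}(\omega)\cup\{\Delta\}$ for each $\omega$ is continuous if and only if it is given on each face by one label or by $\Delta$, and these choices are compatible with restriction.*

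*Proof.* On a connected face the finitely many candidates are continuous and everywhere distinct, so a continuous choice uses only one of them. Compatibility follows by taking limits. Conversely, a compatible choice is continuous on each of the finitely many closed faces. ∎

For regular $K$, define a graph $G_K$ whose nodes are the pairs $(F,\lambda)$, with $F$ a chamber and $\lambda\in L(F)$. Two nodes are adjacent if their chambers share a wall on which their labels have the same restriction, different from $\Delta$.

**Proposition 3.2 (A criterion for regular complexes).** *For regular $K$ the following are equivalent:*

1. *there is a vine decomposition;*
2. *no loop has monodromy;*
3. *no component of $G_K$ contains two nodes with the same chamber.*

*Proof.* We saw that (1) implies (2). A path in $G_K$ between two nodes with the same chamber gives a loop through chambers and walls that has monodromy. So (2) implies (3).

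Assume (3) and fix a component. On each chamber choose its label in this component, or $\Delta$ if it has none. The choices on the two sides of a wall agree on the wall. Indeed, if one restricts to a label, that label also comes from a node on the other side, and this node is in the same component.

Any two chambers whose closures contain $\omega$ are joined by a sequence of chambers and walls whose closures contain $\omega$. So the choices agree at $\omega$, and they define a continuous map. The maps from all the components give the diagram on every chamber, and hence everywhere by restriction. ∎

*Proof of the upper bounds in Theorem 1.1.* Faces are encoded by sign vectors and recognized by linear programming. Their labels are computed by matrix reduction. There are at most exponentially many faces. For fixed $d$ there are polynomially many, and they can be listed in polynomial time.

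After discarding vines that are identically $\Delta$, a decomposition has at most $\sum_F|L(F)|$ vines. By Lemma 3.1 we can guess the label of each vine on each face and check the resulting table. This gives membership in NEXP, and in NP for fixed $d$.

For regular $K$ and fixed $d$, we build $G_K$ and test (3). For variable $d$, a path violating (3) can be guessed one node at a time in polynomial space. Savitch's theorem [16] gives membership in PSPACE. ∎

## 4 Colourings and monodromy

The lower bounds come from one construction, which runs as follows.

- We draw the graph in the space of directions. A neighbourhood of the drawing is cut out by polynomially many clauses, even when the graph is exponentially large.
- We build a complex whose diagram has $k$ points on the drawing and is empty outside that neighbourhood.
- At each vertex of the graph one diagram point is distinguished. The vine through it is the colour of the vertex.
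- Along each edge the distinguished point is exchanged with another point, so adjacent vertices get different colours.

The exchange is the basic two-point monodromy studied in [3, 4].

### 4.1 Relations and complexes

Realizing a presented module as homology is a standard idea [2]. We need a version for induced subcomplexes that creates no additional classes, since those could have monodromy of their own.

Fix $k\in\{2,3\}$, and put $\beta(1)=1$ and $\beta(2)=\beta(3)=2$. A *relation* is one of the expressions $g_1,\dots,g_k$ or $g_1-g_2$. Given a list of relations, with repetitions allowed, let $K_0$ have vertices $o,a_1,\dots,a_k,y_1,y_2$, and two vertices $p_r,q_r$ for each entry $r$. Its simplices are the following and their faces:

- the edges $oa_j$ and $a_jy_{\beta(j)}$, and the triangle $oy_1y_2$;
- the triangles $oa_jp_r$ and $a_jy_{\beta(j)}p_r$, for each $g_j$ occurring in $r$;
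- the cone with apex $q_r$ over a hollow triangle $Z_r$, which is $oy_{\beta(j)}p_r$ if $r=g_j$, and $y_1y_2p_r$ if $r=g_1-g_2$.

We identify $g_j$ with the cycle $o\to y_{\beta(j)}\to a_j\to o$.

**Lemma 4.1 (Homology of induced subcomplexes).** *Let $W$ contain $o,a_1,\dots,a_k$. Then $H_1(K_0[W])$ has the following presentation. The generators are the $g_j$ with $y_{\beta(j)}\in W$. The relations are those $r$ that involve only these generators and have $p_r,q_r\in W$.*

*Proof.* Insert the vertices of $W$ in three rounds. On the vertices $o$, $a_j$ and $y_i$, the stated generators form a basis of $H_1$.

Next insert the $p_r$. The link of each is the path $o\,a_j\,y_{\beta(j)}$ or $y_1\,a_1\,o\,a_2\,y_2$, with any absent $y_i$ removed. It is contractible, so the homotopy type does not change.

Finally insert the $q_r$. The link of $q_r$ is empty or contractible unless all of $Z_r$ is present, in which case $q_r$ cones off $Z_r$. The triangles at $p_r$ show that $Z_r$ is homologous to $\pm r$. ∎

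### 4.2 Vineyard colouring

**Theorem 4.2 (Vine decompositions encode colourings).** *Fix $\ell\ge1$ and $k\in\{2,3\}$. Let a clause description of a graph $\Gamma$ and an integer $d\ge\max(3n+m+4,\,2\ell+3)$ be given. One can construct a complex $K\subset\mathbb R^d$, with vertices in general position, that has a vine decomposition in degree $\ell$ if and only if $\Gamma$ is $k$-colourable. The running time is polynomial in $B$, $d$ and the length of the description. If $k=2$, no degree-$\ell$ diagram of $K$ has a multiple point.*

*Proof.* By adding unused coordinates to $w$, we may assume that $d=3n+m+4$. We use directions $\omega=(1,x)$, where
$$x=(s,\sigma,t,c,u,v,w)\in\mathbb R^3\times(\mathbb R^n)^3\times\mathbb R^m .$$

**STEP 1: Drawing the graph.** The *integrality clauses* of a coordinate $z$ are $\max(i-z,\,z-i-1)$ for $0\le i<B$. We form three lists.

- List V contains the integrality clauses of $c$.
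- List E contains the integrality clauses of $u,v,w$ and the clauses describing $\Gamma$.
- List I contains $|t|-1$ and, for all $i$, the clauses $B(1+t)\pm(c_i-u_i)$ and $B(1-t)\pm(c_i-v_i)$.

Choose an integer $C\ge1$ with two properties. It bounds the $1$-norm of the linear part of every literal in these lists. It also bounds their absolute values when $|t|\le1$ and all coordinates of $c,u,v,w$ lie in $[0,B]$. Put
$$\eta=\frac1{20C^2},\qquad M=B+1 .$$
Let $\mu(x)$ be the minimum of the following clauses:

- the bounds $1\pm s$, $1\pm\sigma$, $1\pm t$, and the bounds $z$ and $B-z$ for each coordinate $z$ of $c,u,v,w$;
- the clause $\max(s-\sigma,-\sigma)$;
- the clauses of lists V, E and I, increased by $C\sigma$, $C(\sigma-s)$ and $C(2\sigma-s)$, respectively.

The region $R=\{\mu\ge-\eta\}$ is compact and lies in $\{\|x\|_\infty<M\}$.

For a vertex $\xi$ of $\Gamma$, let $x_\xi$ have $s=-1$, $c=\xi$ and all other coordinates zero. For an edge $\xi\zeta$, join $x_\xi$ to $x_\zeta$ by the following moves, keeping $\sigma=\max(s,0)$ throughout.

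1. Move $t$ to $-1$, $(u,v)$ to $(\xi,\zeta)$, and $w$ to a witness for this edge.
2. Increase $s$ to $1$.
3. Move $t$ to $1$ and $c$ to $\zeta$.
4. Decrease $s$ to $-1$.
5. Return $t,u,v,w$ to zero.

All moves stay within the bounds. In moves 2 and 4, all three lists are nonnegative. In moves 1 and 5, list V is nonnegative and the other two are increased by $C$. In move 3, the same holds with E in place of V. Thus $\mu\ge0$ on the whole path.

**Intermezzo: Reading the graph from a direction.** Let $x\in R$, and denote rounding to the nearest integer by a bar. We claim:

- (a) if $s\le3\eta$, then $\bar c$ is a vertex of $\Gamma$;
- (b) if $s\ge-3\eta$, then $\bar u\bar v$ is an edge;
- (c) if $|s|\le3\eta$, then either $\bar t=-1$ and $\bar c=\bar u$, or $\bar t=1$ and $\bar c=\bar v$.

Moreover, each coordinate concerned is within $9/20$ of its rounding. The rounded values are therefore locally constant on the respective sets.

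To prove this, note that $\sigma\le\max(s,0)+\eta$. In each case the relevant list has been increased by at most $8C\eta$, so its original clauses are at least $-9C\eta$. The bounds, the integrality clauses and the clause $|t|-1$ put the coordinates concerned within $9C\eta\le9/20$ of admissible integers. Rounding changes a clause by at most $9C^2\eta$. Its rounded value is an integer that is at least $-18C^2\eta>-1$, and so it is nonnegative. This gives (a)–(c).

**STEP 2: Building the complex.** Specifying a point of $\mathbb R^d$ is the same as specifying its height as an affine function of $x$.

For every clause $\max(\alpha,\alpha')$ of $\mu$, take one relation of each type below, omitting type 4 when $k=2$.

| type $i$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| relation | $g_1$ | $g_1-g_2$ | $g_2$ | $g_3$ |
| offset $\theta_i$ | $t$ | $0$ | $3M$ | $s+2\eta$ |

Let $K_0$ be the complex of Section 4.1, and put $\Lambda=12M/\eta$. Give $y_1$ height $s$ and $y_2$ height $0$. For a relation $r$ of type $i$, give $p_r$ and $q_r$ the heights
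$$\Lambda\alpha+6M+\theta_i\qquad\text{and}\qquad\Lambda\alpha'+6M+\theta_i .$$
Choose an integer $H$ such that all these heights have absolute value at most $H-1$ on the box $Q=\{\|x\|_\infty\le2M\}$. Give $o$ and the $a_j$ height $-H$.

Let $S$ be the join of $\ell-1$ pairs of new vertices, all of height $-2H$. It is an $(\ell-2)$-sphere, and it is empty if $\ell=1$. Let $T$ be the simplex on new *cut-off vertices*, with heights $15HM\pm10Hx_i$ for each coordinate $x_i$ of $x$. We define $K$ to be the $(\ell+1)$-skeleton of the join $K_0*S*T$. It has polynomial size, and passing to this skeleton does not change $H_\ell$ of any induced subcomplex.

To embed $K$, move its $j$th vertex by $\varepsilon(j,j^2,\dots,j^d)$. The affine determinant of any $d+1$ vertices is a polynomial in $\varepsilon$. Its leading coefficient is a nonzero Vandermonde determinant, and its coefficients have polynomial bit length. Its nonzero roots therefore have modulus at least $2^{-\mathrm{poly}}$.

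So we can choose $\varepsilon>0$ of polynomial bit length for which the vertices are in general position and each has moved by less than $\eta/(8M)$ in the $1$-norm. Since $d\ge2\ell+3$, this embeds $K$. On $Q$, each height has changed by less than $\eta/4$.

**STEP 3: Computing the diagram.** Once a cut-off vertex is present, the induced subcomplex of the join is a cone, and $H_\ell$ vanishes.

Suppose that $\omega=(\omega_0,\omega')$ has $\|\omega\|_\infty=1$ and is not a positive multiple of any $(1,x)$ with $x$ in the interior of $Q$. Before the perturbation, the lowest cut-off vertex has height
$$15HM\omega_0-10H\|\omega'\|_\infty\le-\tfrac52H,$$
while the vertices of $K_0*S$ have height at least $-2H$. A cut-off vertex thus comes first, also after the perturbation, and the diagram is empty.

Now let $x\in Q$. Write $b_1,b_2$ for the heights of $y_1,y_2$. Let $D_i$ be the minimum, over relations $r$ of type $i$, of the larger of the heights of $p_r$ and $q_r$. These functions are continuous, and
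$$|b_1-s|,\quad|b_2|,\quad|D_i-(\Lambda\mu+6M+\theta_i)|\ <\ \eta/4 .\tag{1}$$
In particular $D_3>\max(D_1,D_2)$.

Ignore the cut-off vertices for the moment. The vertices of $S$ enter first and create no homology in degree $\ell$. After that, suspension identifies the degree-$\ell$ homology with $H_1(K_0[W])$. This is zero while $o$ and the $a_j$ enter, because they span a tree. From then on Lemma 4.1 applies.

If $k=3$, the generator $g_3$ splits off and contributes the point
$$P'=(b_2,D_4).$$
The module generated by $g_1,g_2$ is the reduced degree-zero homology of a filtered triangle graph. Its nodes $0,1,2$ enter at $-\infty,b_1,b_2$. Its edges $01$, $12$, $02$ enter at $\max(b_1,D_1)$, $\max(b_1,b_2,D_2)$, $\max(b_2,D_3)$.

By the elder rule, the younger of nodes 1 and 2 dies with its first incident edge. The older dies when it becomes connected to node 0. The two points are therefore
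$$
\begin{aligned}
&A=(b_1,D_1),&&P=(b_2,D_2)&&\text{if }b_1\le b_2,\\
&Y=(b_1,\min(D_1,D_2)),&&O=\big(b_2,\min(\max(b_1,D_1,D_2),D_3)\big)&&\text{if }b_1\ge b_2 .
\end{aligned}\tag{2}
$$

If $\mu\le-\eta$, then $\Lambda\mu+6M\le-6M$, and (1) shows that all these points are $\Delta$. The homology is then zero at every level, with or without the cut-off vertices. If $\mu>-\eta$, then $\|x\|_\infty<M$. The cut-off vertices then enter last, when all classes have already died.

Hence (2), together with $P'$ when $k=3$, is the diagram of $K$ throughout $Q$. If $\mu\ge0$, all the $D_i$ exceed $b_1$ and $b_2$. The diagram then has exactly $k$ points, and $O=(b_2,\max(D_1,D_2))$.

For $k=2$, a multiple point would require $x\in R$, $b_1=b_2$ and $D_1=D_2$. By (1), both $|s|$ and $|t|$ would be less than $\eta$, contrary to (c). This proves the last assertion of the theorem.

**STEP 4: From a colouring to vines.** Let $\chi$ be a proper colouring with colours $1,\dots,k$. Put $\rho=D_4-D_2$ if $k=3$, and $\rho=s+2\eta$ if $k=2$. In both cases $|\rho-s-2\eta|<\eta/2$. Cover $R$ by its closed subsets
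$$R_V=\{\rho\le0\},\qquad R_I=\{\rho\ge0,\ b_1\le b_2\},\qquad R_E=\{b_1\ge b_2\}.$$
On $R_V$ we have $b_1<b_2$, so $R_V$ and $R_E$ are disjoint. Claim (a) applies on $R_V$, claim (b) on $R_E$, and all three claims on $R_I$.

Define one vine for each colour as follows, omitting $P'$ if $k=2$.

- On $R_V$, send $\chi(\bar c)$ to $A$. Send the other colours, in increasing order, to $P$ and $P'$.
- On $R_I$, send $\chi(\bar c)$ to $A$, the colour of the other end of $\bar u\bar v$ to $P$, and the remaining colour to $P'$.
- On $R_E$, send $\chi(\bar u)$ to $Y$, $\chi(\bar v)$ to $O$, and the remaining colour to $P'$.

These rules make sense because $\chi(\bar u)\ne\chi(\bar v)$. Each is continuous because the rounded values are locally constant.

On $R_V\cap R_I$ the rules agree: this is immediate for $k=2$, and for $k=3$ we have $P=P'$ there. On $R_I\cap R_E$ we have $b_1=b_2$, so $O=(b_2,\max(D_1,D_2))$ as a point of $\mathbb D$. If $\bar t=-1$, then $\bar c=\bar u$ and $D_1<D_2$, so $A=Y$ and $P=O$. If $\bar t=1$, then $\bar c=\bar v$ and $D_1>D_2$, so $A=O$ and $P=Y$. The rules agree in both cases.

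All values are $\Delta$ where $\mu=-\eta$. Extending by $\Delta$ to all other directions therefore gives a vine decomposition.

**STEP 5: From vines to a colouring.** Suppose that there is a vine decomposition. On the drawing of $\Gamma$, the diagram has exactly $k$ points, and they stay away from $\Delta$. So over each connected component of $\Gamma$, the same $k$ vines differ from $\Delta$ everywhere. Use these vines as the colours of that component, and colour $\xi$ by the unique vine with birth $b_1$ at $x_\xi$.

Follow this vine along the path of an edge $\xi\zeta$. We use two consequences of (1).

- While $|s|\ge\eta$, we have $b_1\ne b_2$. Whether the vine has birth $b_1$ cannot change.
- While $|s|\le\eta$, we have $t=\pm1$, so $|D_1-D_2|>1-\eta$. If $k=3$, also $|D_4-D_2|<4\eta$. Whether the vine has death $D_1$ cannot change.

The vine reaches $s=-\eta$ in move 2 as $A$, with death $D_1$. At $s=\eta$ we have $D_1<D_2$, so it is $Y$, with birth $b_1$. It is still $Y$ at $s=\eta$ in move 4, where its death is now $D_2$. At $s=-\eta$ it is therefore not $A$, and it has birth $b_2$. It keeps this birth until it reaches $x_\zeta$.

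Thus $\xi$ and $\zeta$ have different colours. ∎

### 4.3 Complexity and long loops

*Proof of the lower bounds in Theorem 1.1.* Apply Theorem 4.2 to the problems of Section 2.2. Explicit graphs have $n=1$ and $m=0$, so $k=3$ gives NP-hardness in each fixed dimension $d\ge\max(7,2\ell+3)$. For succinct graphs, $k=3$ gives NEXP-hardness. Taking $k=2$ gives PSPACE-hardness, and the resulting complexes are regular. ∎

*Proof of Theorem 1.2.* The cycle of length $2^n-1$, together with one isolated vertex, is a succinct graph with a circuit of size $O(n)$. Apply Theorem 4.2 with $k=2$. No diagram has a multiple point, and there is no vine decomposition. By Proposition 3.2, some loop has monodromy.

For an edge $e$, let $X_e$ be the set of directions in $R_I\cup R_E$ with $\bar u\bar v=e$. Deleting $e$ makes the graph 2-colourable, so Step 4 gives a vine decomposition over the complement of $X_e$. Every loop with monodromy must therefore meet all $2^n-1$ sets $X_e$.

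Take $(1,x)$ and $(1,x')$ in two different sets. By the Intermezzo, some coordinate of $x-x'$ has absolute value at least $1/10$, so the exterior product of the two vectors has norm at least $1/10$. Both vectors have norm at most $2\sqrt d$. Their angle is thus at least $1/(40d)$, and the length bound follows. ∎

### 4.4 Degree zero

**Proposition 4.3.** *When $d$ is part of the input, $\mathrm{Vines}_0$ is coNP-hard, already for one-dimensional complexes.*

*Proof.* Given a circuit, put $x=(s,w)$, with one coordinate of $w$ for each input and gate. Let $\mu(w)$ be the minimum of the bounds, integrality clauses and circuit clauses, with $B=1$ and with $C,\eta,M$ defined as before.

If the circuit is satisfiable, then $\mu\ge0$ at some Boolean point. Otherwise the rounding argument gives $\mu<-\eta$ everywhere. In either case $\mu(w_0)<-\eta$ at $w_0=(\frac12,\dots,\frac12)$.

Take a path $y_1zy_2$ and a vertex $o$. For every clause $\max(\alpha,\alpha')$, add a path $y_1pqo$ with new vertices $p,q$. Give $y_1,y_2,z,p,q$ the heights
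$$s,\quad0,\quad J,\quad J+\eta/2+\alpha,\quad J+\eta/2+\alpha',$$
where $J$ is so large that the last three exceed $2M+1$ on $Q$. Choose the height of $o$, the cut-off vertices and the perturbation as in Step 2. Join each cut-off vertex to all other vertices.

The point with infinite death is a vine by itself. Outside the interior of $Q$ there are no other points. On $Q$, let $D_2$ be the height of $z$, let $D_1$ be the minimum over clauses of the larger height of $p$ and $q$, and let $\lambda$ be the lowest cut-off height. The finite points are those of (2) with $D_3=\infty$, each death being replaced by its minimum with $\lambda$.

If the circuit is unsatisfiable, then $D_1<D_2$ on $Q$. The vines $(b_1,\min(D_1,\lambda))$ and $(b_2,\min(D_2,\lambda))$ complete a decomposition.

If it is satisfiable, start at $(-1,w_0)$. Increase $s$ to $1$, move $w$ to a satisfying point, decrease $s$ to $-1$, and return $w$ to $w_0$. No multiple point occurs on this loop, and $A$ continues through $Y$ to $P$. So the loop has monodromy. ∎

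## 5 Conclusions and open questions

For regular complexes in a fixed dimension, monodromy is a connectivity question about a graph of polynomial size. In positive degree, dropping either restriction makes the problem hard. Theorem 1.2 also shows that local classifications such as [4] cannot by themselves decide the global question for the directional transform.

Three questions remain.

- What is the exact complexity of $\mathrm{Vines}_0$? We have placed it only between coNP-hardness and NEXP.
- Is the problem NP-complete for complexes in $\mathbb R^3$? Our construction needs dimension seven.
- Do the same lower bounds hold for smooth shapes, or for distance functions in place of heights?
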